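# Dynamical Localization of Hydrogen Atoms in Magnetic and Microwave Fields: the Strong Field Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photonic localization length of hydrogen in parallel magnetic and microwave fields has so far been obtained from a diffusion rate with fitted constants. We calculate this rate as a function of frequency, with no free parameter, in the limit $\omega_Ln^3\to\infty$. We prove that each passage near the nucleus then multiplies the transverse energy by an independent factor $7+4\sqrt3\cos\theta$, and we sum the resulting correlation series. If the chaotic motion near the nucleus erases the memory of the sign of $z$, the low-frequency constant is $\chi_1\approx6.87$. With no assumption about chaos, we prove that between the Kepler and cyclotron frequencies the band-averaged rate falls as $\omega^{-2/3}$ instead of $\omega^{-4/3}$. In that range the standard relation between diffusion and localization gives a delocalization border proportional to $\omega^{5/6}$ instead of $\omega^{7/6}$.

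---

The arrest of chaotic diffusion by quantum interference, first found in the kicked rotator [1], has one of its main physical realizations in the microwave ionization of hydrogen [2]. There the wave function is localized along a chain of photonic states, with a length $\ell$. Ionization sets in when $\ell$ reaches the number $N_I=n_0/2\omega_0$ of photons which separate the initial level $n_0$ from the continuum. Here $\omega_0=\omega n_0^3$ and $\epsilon_0=\epsilon n_0^4$ are the scaled frequency and strength of the microwave, in atomic units.

Benvenuto, Casati and Shepelyansky [3] proposed to lengthen this chain by adding a magnetic field, which makes the atom chaotic and allows diffusion even at $\omega_0\ll1$. Their localization lengths and borders rest on two estimates of the energy diffusion rate:

$$D_B\approx\chi_1D_0\,\omega_0^2\quad(\omega_0\ll1),\qquad D_B\approx\chi_2D_0\,\omega_0^{-4/3}\quad(\omega_0\gg1),\tag{1}$$

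with $D_0=\epsilon^2n_0/2$. The quantum simulations of Benenti, Casati and Shepelyansky [4,5] confirmed the photonic picture against the alternative adiabatic estimate of [3]. They also showed that the density of coupled states decreases as $1/B$. In terms of the scaled cyclotron frequency $\lambda=\omega_Ln_0^3$, the fitted constants are $(\chi_1,\chi_2)\approx(25,1)$ at $\lambda=3$ and $(18,2)$ at $\lambda=9.2$.

These works calculate neither the constants nor the crossover between the two laws, and the case $\lambda\gg10$ was left open in [3]. Yet at fixed $B$ the parameter $\lambda$ grows as $n^3$, so an electron diffusing towards the continuum moves into that regime. We show here that the limit $\lambda\to\infty$ can be solved.

For parallel fields and magnetic quantum number $m=0$ the Hamiltonian is

$$H=\frac{p_z^2+p_\rho^2}{2}+\frac{\omega_L^2\rho^2}{8}-\frac1r+\epsilon z\cos\omega t,\qquad r^2=z^2+\rho^2.\tag{2}$$

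In the classical calculation we measure lengths in units of $n_0^2$ and times in units of $n_0^3$, so that the energy is $-1/2$. The orbits are planar, and we let $\rho$ take both signs.

A field pulse $e(t)$ changes the energy by $\int\dot e\,z\,dt$. To leading order in the field, the mean square change is therefore fixed by the microcanonical correlation function $C(t)=\langle z(0)z(t)\rangle$ at $\epsilon=0$. The quasilinear diffusion rate is

$$D_B=D_0\,\omega_0^2\,S(\omega_0),\qquad S(\omega_0)=\int C(t)e^{i\omega_0t}dt,\tag{3}$$

where $S\,d\omega_0$ is in general a positive measure. We write $C=\sum_{j\ge0}C_j$, where $C_j(t)$ is the contribution of orbits which cross the plane $z=0$ exactly $j$ times between $0$ and $t$. Let $S_j$ be the Fourier transform of $C_j$.

To state the results, put $\nu=(1+x)^{-1/2}$ for $x>0$, and

$$T(x)=2\pi\nu^3,\qquad a(x)=\nu^5A(\omega_0\nu^3),\qquad A(y)=\int_{-\pi}^{\pi}(1+\cos\xi)^2\cos[y(\xi+\sin\xi)]\,d\xi.\tag{4}$$

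Thus $T$ and $a$ are the duration and the Fourier amplitude of the radial Kepler arc $z=\nu^2(1+\cos\xi)$, $t=\nu^3(\xi+\sin\xi)$. On $L^2(0,\infty)$ define

$$(Pf)(x)=\int_0^{2\pi}f\big(x\,\eta(\theta)\big)\frac{d\theta}{2\pi},\qquad\eta(\theta)=7+4\sqrt3\cos\theta,\qquad K=e^{i\omega_0T/2}Pe^{i\omega_0T/2}.\tag{5}$$

We shall prove three statements.

**(A)** For every $\omega_0$ and every $j\ge1$, as $\lambda\to\infty$,

$$S_0\to\frac{(a,a)}{4\pi},\qquad S_{2j-1}\to0,\qquad S_{2j}\to\frac{\mathrm{Re}\,(a,K^ja)}{2\pi}.\tag{6}$$

**(B)** The series of these limits converges geometrically, uniformly in $\omega_0$, to the strictly positive function

$$\chi(\omega_0)=\frac1{4\pi}\,\mathrm{Re}\left(a,\frac{1+K}{1-K}\,a\right).\tag{7}$$

As $\omega_0\to0$ it tends to

$$\chi_1=8\pi\int_0^\infty\frac{k(1+k^2)}{\sinh2\pi k}\;\frac{1+p(k)}{1-p(k)}\,dk\approx6.87,\tag{8}$$

where $p(k)=P_{-1/2+ik}(7)$ is a Legendre function. As $\omega_0\to\infty$ one has $\omega_0^{8/3}\chi\to\chi_*>0$. The constant $\chi_*$ is given by (7) with $\omega_0=1$ and $\nu$ replaced by $x^{-1/2}$.

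**(C)** There are absolute constants $b>1$ and $c_1,c_2>0$ such that, whenever $15\le\omega_0\le\lambda/2$,

$$c_1\,\omega_0^{-2/3}\le\frac1{\omega_0}\int_{\omega_0/b}^{b\omega_0}\frac{D_B(\omega')}{D_0}\,d\omega'\le c_2\,\omega_0^{-2/3}.\tag{9}$$

None of these statements assumes ergodicity or random phases. By (C), the second law in (1) fails for $1\ll\omega_0\ll\lambda$, however $\chi_2$ is allowed to depend on $\lambda$.

To pass from (A) to the full rate, the limit must be exchanged with the sum over $j$. For this step we assume that the sign of $z$ is forgotten after many crossings of the plane:

$$\lim_{j_0\to\infty}\ \limsup_{\lambda\to\infty}\Big|\sum_{j>j_0}C_j(t)\Big|=0\qquad\text{for each }t.\tag{10}$$

This is the form in which we use the strong chaos found numerically at large $\lambda$ [6]. We do not prove it. It implies that the mean square energy transfer from every finite pulse converges to the value given by

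$$D_B=D_0\,\omega_0^2\,\chi(\omega_0)\simeq\begin{cases}6.87\,D_0\,\omega_0^2,&\omega_0\ll1,\\[2pt]\chi_*D_0\,\omega_0^{-2/3},&1\ll\omega_0\ll\lambda.\end{cases}\tag{11}$$

Indeed, the $S_j$ are uniformly bounded, as shown below, so dominated convergence applies to each term with $j\le j_0$. The sum in (10) is bounded by $\max z^2=4$, so its contribution to a finite pulse vanishes by Fatou's lemma.

Assumption (10) is not needed if the series is regularized by weak noise, in the spirit of [7]. Let $p_z$ be reversed with a small probability $\kappa>0$ at each crossing of $z=0$. By mirror symmetry this only multiplies $z(t)$ by a random sign, and $S=\sum_j(1-2\kappa)^jS_j$. Then (A) and (B) give $S\to\chi+O(\kappa)$ at every frequency.

We begin the proof of (A) by cutting each orbit into *lobes* at the zeros of $z$. Put $\Omega=\lambda/2$ and $w=p_\rho+i\Omega\rho$. The equations of motion and the energy relation are

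$$\ddot z=-\frac z{r^3},\qquad\dot w=i\Omega w-\frac\rho{r^3},\qquad\dot z^2=\frac2r-1-|w|^2.\tag{12}$$

Since $r\le2$, Sturm comparison shows that a lobe lasts at most $\pi\sqrt8$. By concavity it has a single apex $\dot z=0$. There $r=2/(1+x)$, with $x=|w|^2$. We label a lobe by the sign of $z$ and the value of $w$ at the apex. The map from one apex to the next preserves $d\rho\,dp_\rho=(4\pi/\lambda)\,d\mu$, where $d\mu=dx\,d(\arg w)/4\pi$ for each sign.

In two dimensions the microcanonical distribution of positions is uniform on the allowed region, here $r(1+\Omega^2\rho^2)\le2$. This region has area $8\pi g/\lambda$, where

$$g(\lambda)=\frac2\pi\int_0^\infty\left[\frac1{(1+y^2)^2}-\frac{y^2}{\lambda^2}\right]_+^{1/2}dy\tag{13}$$

increases to $1$ as $\lambda\to\infty$. The volume of the energy shell is $2\pi$ times the area, so the normalized measure on it is $d\mu\,dt/4\pi g$. Let $Z_j$ be the integral of $ze^{i\omega_0t}$ over the $j$th lobe after the given one. Then

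$$S_j=\frac{2-\delta_{j0}}{4\pi g}\,\mathrm{Re}\int\bar Z_0Z_j\,d\mu.\tag{14}$$

Every lobe satisfies $|Z|\le2\pi\sqrt8/(1+x)$, with its own $x$, and this bound is square integrable. The Schwarz inequality and the invariance of $\mu$ therefore bound $S_j$ uniformly in $j$, $\omega_0$ and $\lambda\ge1$. They also allow us, at the cost of a uniformly small error, to restrict the initial $x$ to a compact interval $I\subset(0,\infty)$. By symmetry we take $z>0$ on the initial lobe.

Put $h=\Omega^{-1/3}$ and $z_1=Lh^2$, where $L$ is large. The plane $z=z_1$ divides the motion into *passages* near the nucleus and *flights* away from it. We first let $\Omega\to\infty$ at fixed $L$, and then let $L\to\infty$. The constants in $O(\cdot)$ and $\lesssim$ below depend only on $I$.

For a passage we use scaled semiparabolic coordinates,

$$z+i\rho=\tfrac12h^2(U+ihV)^2,\qquad dt=h^3(U^2+h^2V^2)\,ds.$$

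With a prime denoting $d/ds$, the exact equations are

$$\begin{aligned}
U''&=-h^2(U+2U^3V^2+h^2UV^4),\\
V''&=-U^4V-h^2(V+2U^2V^3),\\
U'^2&=4-h^2(V'^2+U^2+U^4V^2+h^2V^2+h^2U^2V^4),
\end{aligned}\tag{15}$$

and $w=(UV)'/(U^2+h^2V^2)+iUV$. They are smooth in $h$. At $h=0$ we have $U=2s$, which runs from $-\sqrt{2L}$ to $\sqrt{2L}$ and crosses both ends transversally. Hence the map $G$ from the incoming to the outgoing $w$ converges, with its first derivatives, to the map at $h=0$.

The electron leaves on the side from which it came, after a time $t$ which tends to zero. Both factors of $z\propto(U-hV)(U+hV)$ increase during the passage. Apart from the null set of collision orbits, it therefore contains exactly one short lobe with $z<0$.

At $h=0$ put $\sigma=U^3/6$ and $Y=UV$. Then $w=Y_\sigma+iY$ and

$$Y_{\sigma\sigma}+\Big(1+\frac2{9\sigma^2}\Big)Y=0.\tag{16}$$

This is the linearization about the axial orbit, whose stability near threshold was analyzed in [8]. The solutions for which $V$ is smooth at $U=0$ are spanned by

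$$\mathrm{sgn}\,\sigma\,|\sigma|^{1/2}J_{-1/6}(|\sigma|),\qquad|\sigma|^{1/2}J_{1/6}(|\sigma|).$$

Up to a common factor, they behave at large $|\sigma|$ as $\mathrm{sgn}\,\sigma\cos(|\sigma|-\pi/6)$ and $\cos(|\sigma|-\pi/3)$. Write $w=iue^{i\sigma}$. Between $\sigma=-\infty$ and $+\infty$, the first solution takes $u$ from $-e^{i\pi/6}$ to $e^{-i\pi/6}$, and the second takes it from $e^{i\pi/3}$ to $e^{-i\pi/3}$. By real linearity, $u_{\rm out}=-2u_{\rm in}+i\sqrt3\,\bar u_{\rm in}$. Thus, together with first derivatives,

$$G(w)=e^{i\gamma_1}\big(2w+\sqrt3\,e^{i\gamma_2}\bar w\big)+o(1),\tag{17}$$

where the phases $\gamma_{1,2}$ do not depend on $w$. In particular $|G|^2=|w|^2\eta(\theta)+o(1)$, with $\theta=2\arg w-\gamma_2$.

During a flight the longitudinal and transverse motions nearly separate. This is well known from the study of Landau channels [9] and of magnetized electron–ion collisions [10], but we need it with control of derivatives. Count time from the outward crossing of $z_1$, let $x$ now denote $|w|^2$ at that crossing, and put $c=e^{-i\Omega t}w$. We split the flight into two legs $z_1\le z\le1/L$ and a cap $z\ge1/L$. On the legs, (12) becomes

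$$\frac{dt}{dz}=\pm\Big(\frac2r-1-|c|^2\Big)^{-1/2},\qquad\frac{dc}{dz}=-e^{-i\Omega t}\frac\rho{r^3}\frac{dt}{dz},\qquad\rho=\frac{\mathrm{Im}(e^{i\Omega t}c)}\Omega.\tag{18}$$

As long as $c$ is bounded, $r/z\to1$ and $dt/dz=O(z^{1/2})$. Hence $c$ changes on a leg by only $O(\Omega^{-1}z_1^{-3/2})=O(L^{-3/2})$, and it does stay bounded. On the cap, the equations for $(z,\dot z,c)$ converge to $\ddot z=-1/z^2$, $\dot c=0$, together with their first derivatives in these variables.

The flight therefore converges to the Kepler arc of (4), with $x$ conserved. The same estimates, run backwards from the apex, show that every lobe with apex value $x\in I$ contains such a flight.

Now vary the initial $w$ by $\delta w$, normalized to $|\delta w|=1$. At fixed $z$ we have $|\delta\rho|\lesssim|\delta c|/\Omega+|\delta t|$. Differentiating (18) and using $\Omega^2z^3\ge1$, we obtain

$$\Big|\frac{d\,\delta c}{dz}\Big|\lesssim z^{-5/2}\Big(\frac{|\delta c|}\Omega+|\delta t|\Big),\qquad\Big|\frac{d\,\delta t}{dz}\Big|\lesssim z^{3/2}|\delta c|+\frac{|\delta t|}{\Omega z^{3/2}}.\tag{19}$$

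On the outgoing leg $\delta t$ starts from zero. With $\alpha=\sup|\delta c|$ and $\beta=\sup z^{-5/2}|\delta t|$, integration of (19) gives

$$\beta\lesssim\alpha+h^2\beta,\qquad|\delta c-\delta w|\lesssim\alpha L^{-3/2}+\beta/L.$$

So $\alpha$ and $\beta$ are $O(1)$, and the leg ends with $\delta c=\delta w+O(1/L)$ and $\delta t=O(L^{-5/2})$.

In the limit, the cap leaves $\delta c$ unchanged. Its duration is $T(x)-2\int_0^{1/L}(2/z-1-x)^{-1/2}dz$, so it adds $(dT/dx)\,\delta x+O(1/L)$ to $\delta t$.

On the incoming leg take instead $\alpha=\sup z^{3/2}|\delta c|$ and $\beta=\sup|\delta t|$. Now (19) gives $\alpha\lesssim1+\alpha L^{-3/2}+\beta$, while $\delta t$ changes by $O((\alpha+\beta)/L)$. Again $\alpha$ and $\beta$ are $O(1)$, and on return to $z_1$ we have $\delta c=O(\Omega L^{-3/2})$. The flight map $F(w)=e^{i\Omega t}c$ thus obeys

$$|F|^2=x+O(1/L),\qquad\delta F=i\Omega F\,\frac{dT}{dx}\,\delta x+O(\Omega/L),\qquad\frac{dT}{dx}=-3\pi\nu^5\neq0.\tag{20}$$

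From here on we let $L$ grow with $\Omega$, so slowly that all the errors incurred at fixed $L$ still vanish.

The randomness of the phases follows from (17) and (20) by the method of standard pairs, used for the strongly kicked standard map in [11]. Call a curve $w=\sqrt x\,e^{i\varphi(x)}$ *regular* if its range of $x$ lies in a fixed compact subset of $(0,\infty)$ and $d\varphi/dx$ is bounded independently of $\Omega$. Let $x_0=x,x_1,x_2,\dots$ be the values of $|w|^2$ at successive outward crossings of $z_1$. We claim that, for continuous functions $f_i$, along a regular curve

$$\int\prod_{i=0}^jf_i(x_i)\,dx=\int f_0\,P\big(f_1\,P(\cdots Pf_j)\big)\,dx+o(1),\tag{21}$$

uniformly over curves with given bounds.

The case $j=0$ is trivial. Suppose that the claim holds for $j-1$. Along the curve, (20) shows that $\theta=2\arg F-\gamma_2$ satisfies

$$\frac{d\theta}{dx}=2\Omega\,\frac{dT}{dx}\,(1+o(1)),\qquad\frac{d|F|}{d\theta}=o(1).$$

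Cut the curve where $\theta$ is a multiple of $\pi$. Each cell has length $O(1/\Omega)$, so the two incomplete end cells are negligible. On a complete cell, $x$ is asymptotically constant and $\theta$ is asymptotically uniform. By (17),

$$x_1=x\,\eta(\theta)+o(1),\qquad\frac{dx_1}{d\theta}=-4\sqrt3\,x\sin\theta+o(1),\qquad\frac{d\arg G(F)}{d\theta}=O(1).$$

Discard the part of the cell where $|\sin\theta|<\delta$, which is a fraction $O(\delta)$. The image of the rest is a regular curve. The normalized density of $x_1$ on it is uniformly close to that of $x\eta(\theta)$, and at fixed $\delta$ these limiting densities are bounded and equicontinuous. We may therefore apply the induction hypothesis to every image. Summing over cells and letting $\delta\to0$ proves (21).

To finish, we move the integral (14) from the apex to the preceding outward crossing of $z_1$. This preserves $d\rho\,dp_\rho$ and changes $x$ by $o(1)$. The rays $\arg w=\text{const}$ are regular curves. The odd lobes are the short ones, and their $Z_j$ tend to zero. For the even lobes,

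$$Z_{2j}=a(x_j)e^{i\omega_0t_j}+o(1),\qquad t_{j+1}-t_j=\tfrac12\big[T(x_j)+T(x_{j+1})\big].$$

Inserting this in (14), using (21), and letting $I$ exhaust $(0,\infty)$, we obtain (6). This proves (A).

Statement (B) follows from the Mellin transform $\hat f(k)=\int_0^\infty x^{-1/2+ik}f\,dx$. It turns $P$ into multiplication by $\langle\eta^{-1/2-ik}\rangle$, where the average is over $\theta$. Since $7^2-(4\sqrt3)^2=1$, this average is Laplace's integral for the real, even function $p(k)$. Also $\langle\eta^{-1}\rangle=1$, so the Schwarz inequality gives $\|K\|=\|P\|=p(0)<1$. As $|a|\le3\pi\nu^5$, the series of the limits (6) converges uniformly to (7). With $f=(1-K)^{-1}a$,

$$4\pi\chi=\|f\|^2-\|Kf\|^2\ge\frac{1-p(0)}{1+p(0)}\,\|a\|^2>0.\tag{22}$$

At $\omega_0=0$ we have $K=P$ and $a=3\pi(1+x)^{-5/2}$, so that

$$|\hat a(k)|^2=9\pi^2\left|\frac{\Gamma(\frac12+ik)\,\Gamma(2-ik)}{\Gamma(\frac52)}\right|^2=32\pi^3\,\frac{k(1+k^2)}{\sinh2\pi k}.$$

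Parseval's identity gives the integral (8). Its quoted value is a trapezoidal sum at $k=0,0.2,\dots,1.6$, where $p=0.6864$, $0.6421$, $0.5179$, $0.3384$, $0.1387$, $-0.0439$, $-0.178$, $-0.242$, $-0.234$.

For large $\omega_0$ substitute $x=\omega_0^{2/3}X$, a dilation which commutes with $P$. Then $\omega_0^{8/3}\chi$ equals (7) at unit frequency, with $\nu=(X+\omega_0^{-2/3})^{-1/2}$. The Kepler arc vanishes at its ends as the $2/3$ power of the time, so $A(y)=O(y^{-5/3})$. The rescaled $a$ is therefore dominated by a multiple of $\min(1,X^{-5/2})$, and it converges in $L^2$. The rescaled $K$ converges strongly and keeps the norm $p(0)$. Hence the series converges term by term to $\chi_*$, which is positive by (22). This proves (B).

For (C), where $\lambda\ge30$ and all constants are absolute, consider

$$Q(t)=\big\langle[z(t)-2z(0)+z(-t)]^2\big\rangle=\frac{16}\pi\int_0^\infty\sin^4\frac{\omega't}2\;S(\omega')\,d\omega'.\tag{23}$$

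In the allowed region $|\rho|\le\Omega^{-1}(2/|z|)^{1/2}$ and $|\rho|\le2^{1/3}h^2$. For $h^2\le z\le1$ the region contains the strip $|\rho|\le1/(2\Omega\sqrt z)$. The probability density of $z$ is therefore $\lesssim|z|^{-1/2}$ everywhere, and $\gtrsim z^{-1/2}$ on $[h^2,1]$. Moreover, by (12), $|z|^{3/2}$ changes at a rate not exceeding $3/\sqrt2$.

If $|z(0)|\le3t^{2/3}$, the second difference in (23) is $O(t^{2/3})$. Otherwise $|z|^{3/2}$ changes by less than one half of its value on $[-t,t]$, and $|\ddot z|\le z^{-2}$ makes the second difference $O(t^2/z(0)^2)$. Averaging gives $Q\lesssim t^{5/3}$ for all $t>0$.

Next let $1/\Omega\le t\le1/15$. The event $3t^{2/3}\le z(0)\le6t^{2/3}$ has probability $\gtrsim t^{1/3}$. On this event $r\le2z$ throughout $[-t,t]$, so $\ddot z\le-1/8z^2$ and the second difference has modulus $\gtrsim t^{2/3}$. Hence $Q\gtrsim t^{5/3}$ in this range.

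The upper bound, taken at $t=2/\omega'$, gives $\int_{\omega'}^{2\omega'}S\lesssim\omega'^{-5/3}$ for every $\omega'>0$. Now set $t=1/\omega_0$ and sum this estimate over octaves. The frequencies below $\omega_0/b$ contribute $O(b^{-7/3}t^{5/3})$ to (23), and those above $b\omega_0$ contribute $O(b^{-5/3}t^{5/3})$. For a large fixed $b$, the lower bound on $Q$ must then come from the band between them. The integral of $S$ over this band is thus bounded above and below by multiples of $\omega_0^{-5/3}$, and (3) gives (9). This proves (C).

The mechanism behind (7) is simple. The electron makes a series of long excursions on the same side of the nucleus, and at low frequency their dipole moments add. Independent excursions would give only the first term, $9\pi/16\approx1.77$, in place of $6.87$. Since $\langle\ln\eta\rangle=\ln4$, the excursions eventually shrink into the chaotic region $r\sim\lambda^{-2/3}$. Assumption (10) says that the next series starts on either side with equal probability.

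We now turn to the quantum problem. We use the established relation [12,5]

$$\ell_B=2\pi\rho_B\,D_B/\omega^2\tag{24}$$

for the localization length in number of photons, where $\rho_B$ is the density of $m=0$ states. It applies when $\ell_B>1$ and $\omega\rho_B>1$. It is a result of localization theory and not a rigorous theorem. In the simulations of [4], the ratio of measured to predicted lengths was $0.81\pm0.34$. A classical treatment of the transverse motion also requires many Landau levels within the binding energy, that is $\lambda\ll n_0$.

The half-plane $\rho>0$ carries half of the shell volume found above, so Weyl's rule gives

$$\rho_B=\frac{2g(\lambda)}\lambda\,n_0^4,\qquad g\simeq1-\frac{B(5/6,1/2)}{\pi\lambda^{1/3}}\approx1-0.713\,\lambda^{-1/3}.\tag{25}$$

The expansion, in which $B$ is Euler's beta function, follows from the substitution $y=\lambda^{1/3}s$ in (13). It yields $\rho_B/n_0^4=0.337$ and $0.143$ at $\lambda=3$ and $9.2$, against $0.34$ and $0.14$ from the diagonalizations of [4].

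Combining (11), (24) and (25), we obtain the localization length, and from $\ell_B=N_I$ the delocalization border:

$$\ell_B=2\pi\,\chi(\omega_0)\,\frac{\epsilon_0^2n_0^3}\lambda,\qquad\epsilon_q=\frac1{n_0}\sqrt{\frac\lambda{4\pi\,\omega_0\,\chi(\omega_0)}}.\tag{26}$$

These formulae include the crossover region $\omega_0\sim1$ and contain no fitted constant. For $\lambda/2n_0<\omega_0\ll1$ they reduce to

$$\ell_B\approx43.2\,\frac{\epsilon_0^2n_0^3}\lambda,\qquad\epsilon_q\approx\frac{0.108}{n_0}\sqrt{\frac\lambda{\omega_0}}.\tag{27}$$

The scaling here is that of [4,5], and the coefficients are now determined. For $1\ll\omega_0\ll\lambda$ the scaling itself changes:

$$\ell_B=2\pi\chi_*\,\frac{\epsilon^2}{\omega_L\,\omega^{8/3}},\qquad\epsilon_q=\frac{\omega_0^{5/6}}{n_0}\sqrt{\frac\lambda{4\pi\chi_*}}.\tag{28}$$

Compared with [4,5], the length is larger by a factor of order $\omega_0^{2/3}$ and the border is lower by a factor of order $\omega_0^{1/3}$. By (C), after averaging over frequency these exponents do not depend on assumption (10).

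Two consequences concern the shape of the photonic chain. First, at fixed fields and low frequency, (27) gives $\ell_B\propto n^8\propto(N_I-N)^{-4}$ after absorption of $N$ photons, in place of the $n^{11}$ law of [3–5]. The exponent $\int dN/\ell_B$ which governs the decay of the amplitude up to the threshold is then $N_I/5\ell_B(n_0)$. Second, the length in (28) does not depend on $n$. The growth of $\ell_B$ therefore stops once $\omega n^3\gg1$.

We have no error estimate for (6) at finite $\lambda$, and (25) suggests that convergence is slow. If the exact normalization $1/g$ in (14) is kept, the low-frequency constant at $\lambda=9$ becomes $\chi_1/g\approx10.5$. Reference [3] reports $9.8$ at $\omega_0=0.05$, and $18$ from a fit over frequencies. Since $9^{-1/3}\approx0.5$, this comparison tests only the order of magnitude. Frequencies above the cyclotron frequency lie outside our treatment.

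In summary, in strong magnetic fields the long excursions of the electron follow a solvable multiplicative random walk. Under the decorrelation assumption (10) and the relation (24), this walk fixes the localization length and the delocalization border at all scaled frequencies between the level spacing and the cyclotron range. The predictions require $1\ll\lambda\ll n_0$. For example, $n_0=200$ and $B=1$ T give $\lambda\approx34$. The interval $0.2\le\omega_0\le10$ then corresponds to $0.16$–$8$ GHz, with $N_I$ between $500$ and $10$. It covers the crossover described by (26) and the onset of the $\omega_0^{5/6}$ law.

---

[1] G. Casati, B. V. Chirikov, J. Ford and F. M. Izrailev, Lect. Notes Phys. **93**, 334 (1979).

[2] G. Casati, I. Guarneri and D. L. Shepelyansky, IEEE J. Quantum Electron. **24**, 1420 (1988).

[3] F. Benvenuto, G. Casati and D. L. Shepelyansky, Phys. Rev. A **55**, 1732 (1997); cond-mat/9612155.

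[4] G. Benenti, G. Casati and D. L. Shepelyansky, Phys. Rev. A **56**, 3297 (1997); cond-mat/9612238.

[5] G. Benenti, G. Casati and D. L. Shepelyansky, Eur. Phys. J. D **5**, 311 (1999); cond-mat/9805216.

[6] H. Friedrich and D. Wintgen, Phys. Rep. **183**, 37 (1989).

[7] A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980).

[8] M. Yu. Sumetskii, Sov. Phys. JETP **56**, 959 (1982); D. Wintgen, J. Phys. B **20**, L511 (1987).

[9] G. Tanner, K. T. Hansen and J. Main, Nonlinearity **9**, 1641 (1996); chao-dyn/9601009.

[10] B. Hu, W. Horton and T. Petrosky, Phys. Rev. E **65**, 056212 (2002). For the radiation emitted in such collisions, see I. I. Bubukina and S. A. Koryagin, JETP **108**, 917 (2009).

[11] A. Blumenthal, arXiv:1710.09058; A. Blumenthal, J. De Simoi and K. Zhang, arXiv:1806.06398.

[12] D. L. Shepelyansky, Physica D **28**, 103 (1987).
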